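\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SA}{\mathbf{N}_2}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Mk}{\operatorname{Mk}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Frac}{\operatorname{Frac}}

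\begin{document}
\title[Finite axiomatizability of complete local rings]
{Second-order arithmetic and finite axiomatizability of complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which reduced complete Noetherian local rings with finite residue field are characterized among profinite rings by one first-order sentence. They are exactly those whose set of finite quotients is definable in second-order arithmetic. Nies, Segal and Tent had proved finite axiomatizability for unramified regular local rings; we show that it fails for some ramified regular local rings of dimension two. The main step is that every complete Noetherian local domain of dimension at least two with finite residue field is bi-interpretable, with parameters, with second-order arithmetic. We apply the criterion to Galois deformation rings and to Chevalley groups.
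\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complete Noetherian local ring with finite residue field of characteristic $p$ will be called a \emph{pro-$p$ ring}. Such a ring is determined by its finite quotients, and therefore its first-order theory distinguishes it from all other profinite rings. It is a finer question whether a single sentence is enough. We say that $R$ is \emph{finitely axiomatizable} if there is a sentence $\sigma$ in the language of rings such that a profinite ring satisfies $\sigma$ exactly when it is isomorphic to $R$.

This notion was studied for profinite groups and rings by Nies, Segal and Tent \cite{NST}. They proved that the unramified regular rings $\F_q[[t_1,\ldots,t_n]]$ and $W(\F_q)[[t_1,\ldots,t_n]]$ are finitely axiomatizable. Segal and Tent \cite{ST} then showed that the property passes from a domain to the Chevalley groups over it. These results leave open which pro-$p$ rings are finitely axiomatizable, even among regular ones. For finitely generated rings the analogous question has a uniform answer: by Aschenbrenner, Kh\'elif, Naziazeno and Scanlon \cite{AKNS}, each of them is characterized in its class by one sentence. There are uncountably many pro-$p$ rings, so here one has to find a dividing line.

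We find it for all reduced rings and all rings of depth at least two. The first half of the article describes the definable sets of a pro-$p$ domain. The second half deduces the criterion and gives examples.

\subsection{Main result on definability}
Let $\SA=(\N,\mathscr{P}(\N),+,\cdot,\in)$ be the standard model of second-order arithmetic. Delon \cite{De} proved that power series rings in at least two variables over a field are undecidable and interpreted arithmetic in them. The following theorem allows arbitrary singularities and mixed characteristic, and it identifies all definable sets (see Theorem \ref{biint}).

\begin{maintheorem}\label{main1}
Let $R$ be a pro-$p$ ring of dimension at least two with only one associated prime, for instance a domain. Then $R$ and $\SA$ are bi-interpretable with parameters. A subset of $R^r$ is first-order definable with parameters if and only if it is a projective subset of the compact metric space $R^r$.
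\end{maintheorem}

The proof stores the members of a finite set as the specializations of one fraction at many height-one primes. This is a variant of G\"odel's $\beta$-function, as is Rumely's coding in global fields \cite{Ru}. The additional point is that, by a theorem of Chevalley, a sufficiently thick specialization at \emph{any} height-one prime maps onto a prescribed finite quotient of $R$. Thus values stored at different primes can be compared.

\subsection{Main results on finite axiomatizability}
A subset of $\N$ is \emph{analytical} if it is definable in $\SA$ without parameters. Fix an effective numbering of the operation tables of finite rings, and let $\mathscr{F}(R)\subseteq\N$ be the set of numbers of the finite quotients of $R$. We consider the following condition.

\begin{enumerate}
\item[($\mathbf{ASS}$):] $R_{\fp}$ is a field for every associated prime $\fp$ of $R$ with $\dim R/\fp=1$.
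\end{enumerate}

It holds if $R$ is reduced. It also holds if $R$ has depth at least two, since then there is no such prime. Our criterion is as follows (see Theorem \ref{criterion}).

\begin{maintheorem}\label{main2}
Let $R$ be a pro-$p$ ring satisfying $(\mathbf{ASS})$. Then $R$ is finitely axiomatizable if and only if $\mathscr{F}(R)$ is analytical. Both conditions hold if $\dim R\le 1$.
\end{maintheorem}

The use of bi-interpretability with arithmetic to produce a characterizing sentence goes back to Kh\'elif \cite{Kh}; see also \cite{AKNS}.

Call $R$ \emph{algebraizable} if it is the completion of a finitely generated ring at a maximal ideal. The next theorem shows that a different criterion governs non-reduced rings of dimension one (see Theorems \ref{alg} and \ref{flat}). In particular, $(\mathbf{ASS})$ cannot be removed from Main Theorem \ref{main2} (Example \ref{cross}).

\begin{maintheorem}\label{main3}
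Every algebraizable pro-$p$ ring is finitely axiomatizable. The converse holds for pro-$p$ rings which are finite and flat over $\Z_p$.
\end{maintheorem}

We do not obtain a criterion for rings which violate $(\mathbf{ASS})$ and are not finite flat over $\Z_p$, such as general non-reduced finite $\F_p[[t]]$-algebras.

\subsection{Applications}
For $A\subseteq\N$, put $b_A(y)=\sum_{k\in A}y^k$ and
\begin{equation}\label{RA}
R_A:=\Z_p[[x,y]]\big/\big(p-x^{p^2}(1+x^py^p+x^{p+1}b_A(y))\big).
\end{equation}
This is a regular local ring of dimension two. These rings show that the theorem of Nies, Segal and Tent does not extend to ramified regular rings, in the least dimension where it could fail (see Theorem \ref{regular}).

\begin{maintheorem}\label{main4}
The rings $R_A$ are pairwise non-isomorphic, and $R_A$ is finitely axiomatizable if and only if $A$ is analytical. If $A$ is not computable, then $R_A$ is not algebraizable.
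\end{maintheorem}

The criterion can be checked without knowing equations for the ring (see \S~\ref{applications}).

\begin{corollary}\label{introcor}
Let $R$ be the universal deformation ring of an absolutely irreducible mod $p$ Galois representation of a number field, with ramification restricted to a finite set. Let $\fp$ be a minimal prime of $R$. Then $R_{\mathrm{red}}$ and $R/\fp$ are finitely axiomatizable. If $R/\fp$ is infinite, every adjoint simple Chevalley group of rank at least two over $R/\fp$ is characterized among profinite groups by one sentence.
\end{corollary}

\subsection{Outline of the paper}
In \S~\ref{coding}, we code all relations on all finite quotients of a ring by one formula for each arity.

In \S~\ref{arithmetic}, we translate between pro-$p$ rings and second-order arithmetic and prove Main Theorem \ref{main1}.

In \S~\ref{FA}, we prove Main Theorem \ref{main2}, first for primary rings and then by primary decomposition.

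In \S~\ref{dimone}, we prove Main Theorem \ref{main3}.

In \S~\ref{applications}, we prove Main Theorem \ref{main4} and Corollary \ref{introcor}.

Rings are commutative with identity. We use \cite{Mat} for commutative algebra and \cite{Mo} for analytical and projective sets.

\section{Coding by specializations at height-one primes}\label{coding}

\subsection{A preliminary lemma}
We call a ring \emph{primary} if it has only one associated prime. Its zero divisors are then nilpotent. We use the following result \cite{Ch}.

\begin{theorem}[Chevalley]\label{chev}
Let $R$ be a complete Noetherian local ring and let $J_1\supseteq J_2\supseteq\cdots$ be ideals with zero intersection. Then every open ideal of $R$ contains some $J_e$.
\end{theorem}

\begin{lemma}\label{primes}
Let $(R,\fm)$ be a primary pro-$p$ ring of dimension at least two, let $\fa$ be an open ideal and let $l\ge1$. There are distinct height-one primes $Q_1,\ldots,Q_l$, a non-nilpotent element $h\in\bigcap_i Q_i$ and an element $g\in R$ such that:
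\begin{enumerate}
\item[\rm(i)] $J_i:=\Ker(R\to R_{Q_i}/hR_{Q_i})$ is contained in $\fa$ for each $i$;
\item[\rm(ii)] $(hR:g)=Q_1\cap\cdots\cap Q_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Krull's principal ideal theorem, every element of $\fm$ lies in a prime of height at most one. Since $\dim R\ge2$, prime avoidance shows that there are infinitely many height-one primes. Choose $l$ of them. The nilradical is a prime containing none of the $Q_i$, so there is a non-nilpotent $h_0\in\bigcap_iQ_i$.

Each map $R\to R_{Q_i}$ is injective because $R$ is primary. By Krull's intersection theorem, the ideals $h_0^eR_{Q_i}\cap R$ for $e\geq 1$ have zero intersection. Theorem \ref{chev} gives (i) for $h=h_0^e$ with $e$ large.

Each $Q_i$ is minimal over $hR$, so $Q_i=(hR:g_i)$ for some $g_i$. Put $g=\sum_i g_i$. Clearly $\bigcap_iQ_i\subseteq(hR:g)$. In $R_{Q_i}/hR_{Q_i}$, the elements $g_j$ with $j\ne i$ vanish, while $g_i$ has annihilator $Q_iR_{Q_i}$. Hence $zg\in hR$ implies $z\in Q_i$, which proves (ii).
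\end{proof}

\subsection{The coding formula}
For $r\ge1$, let $\beta_r(a_1,\ldots,a_r;h,g,v,u_1,\ldots,u_r)$ be the formula
$$
\exists z\ \Big(h\nmid zg\ \wedge\ \bigwedge_{k=1}^r h\mid z(u_k-a_kv)\Big).
$$

\begin{theorem}[Coding Theorem]\label{code}
Let $R$ be a primary pro-$p$ ring of dimension at least two and let $\fa$ be an open ideal. For every $E\subseteq(R/\fa)^r$, there are parameters $h,g,v,u_1,\ldots,u_r\in R$ such that $E$ is the image of the subset of $R^r$ defined by $\beta_r$.
\end{theorem}

\begin{proof}
If $E$ is empty, take $h=1$. Otherwise let $a^{(1)},\ldots,a^{(l)}\in R^r$ lift the members of $E$, and take $Q_i,J_i,h,g$ from Lemma \ref{primes}. Put $T=R\setminus\bigcup_iQ_i$. The primes of $T^{-1}R$ containing $h$ are the $T^{-1}Q_i$. Hence $T^{-1}R/(h)$ is Artinian and
$$
T^{-1}R/(h)\simeq\prod_{i=1}^lR_{Q_i}/(h).
$$
Choose $v\in T$ and $u_k\in R$ such that $u_k/v$ maps to $(a_k^{(1)},\ldots,a_k^{(l)})$.

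By Lemma \ref{primes} (ii), a tuple $a$ satisfies $\beta_r$ if and only if there are an index $i$ and an element $z\notin Q_i$ with $z(u_k-a_kv)\in hR$ for all $k$. This says that, for some $i$, all the elements $u_k-a_kv$ vanish in $R_{Q_i}/(h)$. Equivalently, for some $i$ we have $a_k-a_k^{(i)}\in J_i$ for all $k$. Since $J_i\subseteq\fa$, the image of this set is $E$.
\end{proof}

\section{Second-order arithmetic and complete local rings}\label{arithmetic}

\subsection{Markings and diagrams}
\begin{definition}
A \emph{marking} of a pro-$p$ ring $(R,\fm)$ is a tuple $x=(x_0,\ldots,x_n)$ with $n\ge1$ such that $\fm=(x_1,\ldots,x_n)$ and $x_0$ generates the ring $R/\fm$. For $j\ge0$ we put $\fa_j=(x_1^j,\ldots,x_n^j)$, so that $\fa_0=R$.
\end{definition}

The $\fa_j$ form a basis of open ideals, and $\Z[x]$ is dense in $R$. A marking induces a marking of every nonzero quotient. It remains a marking if its entries are changed by elements of $\fm^2$.

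For each $n$, fix a list $P_0,P_1,\ldots$ of all elements of $\Z[X]=\Z[X_0,\ldots,X_n]$, with repetitions, as follows. The list begins with $1,X_0,\ldots,X_n$. Every later $P_k$ is given by a rule $P_k=P_i-P_j$ or $P_k=P_iP_j$ with $i,j<k$, and this rule is computable from $k$. The \emph{diagram} of $(R,x)$ is
$$
D(R,x):=\{(k,j)\in\N^2\mid P_k(x)\in\fa_j\}.
$$
We identify $\N^2$ with $\N$ by a pairing function. The diagram determines the ideals $I_j=\Ker(\Z[X]\to R/\fa_j)$. Since $R=\varprojlim_j\Z[X]/I_j$, it determines $(R,x)$ up to isomorphism. For $a\in R$, define $\kappa_a:\N\to\N$ by
$$
\kappa_a(j):=\min\{k\mid a\equiv P_k(x)\bmod\fa_j\}.
$$

\begin{lemma}\label{translate}
Fix $n$. The following statements hold.
\begin{enumerate}
\item The property of being a diagram is arithmetical. The set $\mathscr{F}(R)$ is arithmetical in $D(R,x)$, uniformly in $(R,x)$.
\item The map $a\mapsto\kappa_a$ is a homeomorphism of $R$ onto a closed subset of $\N^\N$.
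\item For each ring formula $\varphi$, there is a formula $\varphi^*$ of second-order arithmetic such that, for all $(R,x)$ and $a_1,\ldots,a_r\in R$,
$$
R\models\varphi(x,a_1,\ldots,a_r)\iff\SA\models\varphi^*(D(R,x),\kappa_{a_1},\ldots,\kappa_{a_r}).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
A set is a diagram if and only if it lists ideals $I_j$ of finite index in $\Z[X]$ such that $I_1$ is maximal and $I_j=I_{j+1}+(X_1^j,\ldots,X_n^j)$ for all $j$. These conditions are clearly necessary. If they hold, then each $\Z[X]/I_j$ with $j\ge1$ is local with maximal ideal $(X_1,\ldots,X_n)$. The inverse limit is then a marked pro-$p$ ring whose quotient by $\fa_j$ is $\Z[X]/I_j$. The conditions are arithmetical, and the finite quotients of $R$ are the quotients of the rings $\Z[X]/I_j$. This proves (1).

The map in (2) is continuous and injective, and $R$ is compact.

A function $\kappa$ is of the form $\kappa_a$ if and only if, for every $j$, we have $P_{\kappa(j+1)}-P_{\kappa(j)}\in I_j$ and $\kappa(j)$ is the least index of a polynomial in its class modulo $I_j$. The relations $a+b=c$, $ab=c$ and $a=x_i$ can be tested modulo every $\fa_j$. All these conditions are arithmetical in the diagram and the functions, so (3) follows by induction on $\varphi$.
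\end{proof}

\begin{lemma}\label{analytical}
Let $R$ be a pro-$p$ ring.
\begin{enumerate}
\item $\mathscr{F}(R)$ is analytical if and only if some marking of $R$ has an analytical diagram.
\item If $D(R,x)$ is analytical, then so is $D(R/\fp^{(e)},x)$ for every associated prime $\fp$ and every $e\ge1$. The same holds for $D(R_{\mathrm{red}},x)$.
\end{enumerate}
Here $\fp^{(e)}$ denotes the kernel of $R\to R_\fp/\fp^eR_\fp$.
\end{lemma}

\begin{proof}
One direction of (1) follows from Lemma \ref{translate} (1). For the other, note that $R/\fm^j$ is the largest finite quotient of $R$ whose maximal ideal has vanishing $j$-th power. If $\mathscr{F}(S)=\mathscr{F}(R)$, the isomorphisms $R/\fm_R^j\to S/\fm_S^j$ therefore form an inverse system of non-empty finite sets, and $S\simeq R$.

Fix $n$ for which $R$ has a marking, and let $\mathscr{D}$ be the set of diagrams of its markings. If $\mathscr{F}(R)$ is analytical, the preceding paragraph and Lemma \ref{translate} (1) show that $\mathscr{D}$ is definable in $\SA$ without parameters. The markings form a closed subset of $R^{n+1}$, and each condition $P_k(x)\in\fa_j$ is locally constant on it. Hence $\mathscr{D}$ is compact. Its lexicographically least member is analytical.

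For (2), fix $e$ and a bound for the numbers of generators of the associated primes of $R$. These primes are the annihilators of elements which are prime ideals, and
$$
\fp^{(e)}=\{a\mid za\in\fp^e\text{ for some }z\notin\fp\}.
$$
So the ideals $\fp^{(e)}$ form a finite family which is first-order definable in $R$. For an ideal $\fq$, we have $(k,j)\in D(R/\fq,x)$ if and only if $P_k-P_{\kappa_a(j)}\in I_j$ for some $a\in\fq$. By Lemma \ref{translate} (3), the diagrams $D(R/\fp^{(e)},x)$ form a finite set definable in $\SA$ without parameters. Each of them is defined by its position in the lexicographic order. The same argument applies to the nilradical, which is defined by $a^e=0$ for a fixed large $e$.
\end{proof}

\subsection{Arithmetic inside the ring}
\begin{definition}
An \emph{arithmetization} of a marked pro-$p$ ring $(R,x)$ is a finite list of ring formulas with parameters $x$ which interpret $(\N,+,\cdot)$ in $R$ and define the map $k\mapsto P_k(x)$ from this copy of $\N$ to $R$.
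\end{definition}

\begin{proposition}\label{arith}
Every marked primary pro-$p$ ring of dimension at least two has an arithmetization.
\end{proposition}

\begin{proof}
Let $\mathscr{I}$ be the family of open ideals generated by $n$ elements. It contains all the $\fa_j$. It is a definable family, because an ideal $\fa$ is open if and only if
$$
\forall b\notin\fa\ \ \exists c\ \big(cb\notin\fa\ \wedge\ x_1cb,\ldots,x_ncb\in\fa\big).
$$
Indeed, the condition says that every nonzero cyclic submodule of $R/\fa$ has nonzero socle. This holds if $R/\fa$ is finite, and it fails if $R/\fa$ has an associated prime other than $\fm$.

For $\fa\in\mathscr{I}$, each choice of parameters in $\beta_r$ gives a subset of $(R/\fa)^r$, and by Theorem \ref{code} every subset occurs. Thus first-order formulas over $R$ can quantify over all $\fa\in\mathscr{I}$ and all relations of a fixed arity on $R/\fa$.

Consider the pairs $(\fa,E)$ with $\fa\in\mathscr{I}$ and $E\subseteq R/\fa$. For two such pairs, $|E|=|E'|$ if and only if there are $\fb\in\mathscr{I}$ with $\fb\subseteq\fa\cap\fa'$ and a binary relation on $R/\fb$ whose image in $R/\fa\times R/\fa'$ is the graph of a bijection $E\to E'$. So equality of cardinalities is definable. As $R$ is infinite, its equivalence classes are in bijection with $\N$. Addition is defined by disjoint unions inside one $R/\fa$. Multiplication is defined by bijections $E\times E'\to E''$, which are ternary relations. This interprets $(\N,+,\cdot)$.

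We claim that $a=P_k(x)$ if and only if, for every $\fa\in\mathscr{I}$, there are $\fb\in\mathscr{I}$ with $\fb\subseteq\fa$, a linearly ordered subset $E=\{e_0<\cdots<e_k\}$ of $R/\fb$, and a function $f:E\to R/\fb$ such that:
\begin{enumerate}
\item[\rm(i)] the sequence $f(e_0),\ldots,f(e_k)$ obeys the rules defining $P_0,\ldots,P_k$, with $x$ in place of $X$;
\item[\rm(ii)] $f(e_k)=a\bmod\fb$.
\end{enumerate}
Condition (i) forces $f(e_i)=P_i(x)\bmod\fb$, and it can be met whenever $|R/\fb|>k$. Since the ideals of $\mathscr{I}$ have zero intersection, the claim follows.

The statement ``$e=e_i$'' says that the set of predecessors of $e$ has cardinality $i$. The rule defining $P_i$ is computable from $i$, hence definable in $(\N,+,\cdot)$. Therefore the condition in the claim is first-order in $a$ and $k$.
\end{proof}

In the next proposition it matters that the formulas do not depend on the ring.

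\begin{proposition}\label{second}
From a list of formulas $\mathbf{A}$ one can construct formulas with the following property. In every infinite marked pro-$p$ ring $(S,s)$ of which $\mathbf{A}$ is an arithmetization, they interpret $\SA$ and define both $D(S,s)$ and the relation $\kappa_a(j)=k$.
\end{proposition}

\begin{proof}
An index of $X_i^j$ in the list $(P_k)$ is computable from $j$. Hence the maps $j\mapsto s_i^j$ are definable, and so are the relation $a\in\fa_j$, the diagram and the relation $\kappa_a(j)=k$. Put
$$
A_a:=\{j\in\N\mid\kappa_a(j+1)\ne\kappa_a(j)\}.
$$
It suffices to show that every $A\subseteq\N$ equals some $A_a$. Then $\mathscr{P}(\N)$ is interpreted as $S$ modulo the relation $A_a=A_b$.

We have $\fa_{j+1}\subseteq\fm\fa_j$, and $\fa_j\ne0$ because $S$ is infinite. Thus $\fa_{j+1}\ne\fa_j$ by Nakayama's lemma. We choose cosets $C_j$ of $\fa_j$ with $S=C_0\supseteq C_1\supseteq\cdots$. Given $C_j$, let $k$ be least with $P_k(s)\in C_j$. If $j\notin A$, let $C_{j+1}$ be the coset containing $P_k(s)$. If $j\in A$, let it be any other coset inside $C_j$. By completeness the $C_j$ have a common element $a$, and $A_a=A$.
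\end{proof}

\begin{theorem}\label{biint}
Let $(R,x)$ be a marked primary pro-$p$ ring of dimension at least two, with diagram $D$. Then $(R,x)$ and $(\SA,D)$ are bi-interpretable. A subset of $R^r$ is definable with parameters if and only if it is projective.
\end{theorem}

\begin{proof}
Propositions \ref{arith} and \ref{second} interpret $(\SA,D)$ in $(R,x)$, and Lemma \ref{translate} interprets $(R,x)$ in $(\SA,D)$. We check that the two comparison isomorphisms are definable.

The isomorphism from $R$ to its copy sends $a$ to the graph of $\kappa_a$. It is definable by Proposition \ref{second}. The isomorphism from $\SA$ to its copy sends $k$ to the class of the pairs $(\fa,E)$ with $|E|=k$, and sends $A$ to the class of the $a$ with $A_a=A$. It is definable in $(\SA,D)$, because a list of $k$ functions $\kappa_a$ is coded by one subset of $\N$.

The subsets of $(\N^\N)^r$ definable in $\SA$ with parameters are exactly the projective ones. The last assertion now follows from Lemma \ref{translate} (2).
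\end{proof}

\section{A criterion for finite axiomatizability}\label{FA}

\subsection{Preliminary lemmas}
We say that a marked ring $(R,x)$ is \emph{finitely axiomatizable} if there is a formula $\psi(X)$ such that, for every profinite ring $S$ and every tuple $s$ in $S$, we have $S\models\psi(s)$ if and only if $(S,s)\simeq(R,x)$. In that case $\exists X\,\psi(X)$ axiomatizes $R$. Finite marked rings are clearly finitely axiomatizable.

Let $q=|R/\fm|$, and let $\Mk(X)$ be a formula saying the following: the non-units are exactly the elements of $(X_1,\ldots,X_n)$, and the quotient by this ideal has $q$ elements and is generated by $X_0$.

\begin{lemma}\label{mark}
If $S$ is profinite and $S\models\Mk(s)$, then $S$ is a pro-$p$ ring with its adic topology, and $s$ is a marking.
\end{lemma}

\begin{proof}
The ring $S$ is local with maximal ideal $\fm=(s_1,\ldots,s_n)$. Each $\fm^j$ is finitely generated, hence closed. It has finite index, hence is open. Conversely, every proper open ideal has a finite local quotient, so it contains a power of $\fm$. Thus $S$ is $\fm$-adically complete. Since $\fm$ is finitely generated, $S$ is Noetherian.
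\end{proof}

\begin{lemma}\label{glue}
Let $\fq_1,\ldots,\fq_l$ be proper ideals of $R$ with zero intersection. If every $(R/\fq_i,x)$ is finitely axiomatizable, then so is $(R,x)$.
\end{lemma}

\begin{proof}
Let $\psi_i$ axiomatize $(R/\fq_i,x)$, and suppose that each $\fq_i$ has $c$ generators. Let $\psi(X)$ be the conjunction of $\Mk(X)$ with the statement that there are $c$-generated ideals $K_1,\ldots,K_l$ with zero intersection such that $\psi_i(X)$ holds modulo $K_i$.

Suppose $S\models\psi(s)$. The $K_i$ are closed, so $S/K_i$ is profinite and $(S/K_i,s)\simeq(R/\fq_i,x)$. By Lemma \ref{mark}, $S$ is the closure of $\Z[s]$ in $\prod_iS/K_i$. Likewise $R$ is the closure of $\Z[x]$ in $\prod_iR/\fq_i$. Hence $(S,s)\simeq(R,x)$.
\end{proof}

\begin{lemma}\label{curve}
Let $R$ be a one-dimensional pro-$p$ domain. The markings $x$ for which $(R,x)$ is finitely axiomatizable are dense among all markings of the same length.
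\end{lemma}

\begin{proof}
The ring $R$ is open in the local field $\Frac(R)$, which has a dense global subfield $F$. So it suffices to treat a marking with entries in $F$.

Put $A=\Z[x]$ and $\fn=A\cap\fm$. Then $\dim A\le1$, so the $\fn$-adic completion $\widehat{A}$ has only finitely many primes. The ring $A$ is finitely presented and $\fn$ is finitely generated. Hence one formula says that $\Mk(X)$ holds, that $x\mapsto X$ defines a homomorphism from $A$ sending $\fn$ to non-units, and that the ring is a domain.

If $(S,s)$ is a profinite model of this formula, then $\widehat{A}\to S$ has dense compact image, so $S$ is the quotient of $\widehat{A}$ by a prime. Only finitely many diagrams therefore occur. We exclude those different from $D(R,x)$ by adding finitely many conditions $P_k(X)\in(X_1^j,\ldots,X_n^j)$ or their negations.
\end{proof}

\subsection{Primary rings of dimension at least two}
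\begin{proposition}\label{primaryFA}
Let $(R,x)$ be a marked primary pro-$p$ ring of dimension at least two. If $D(R,x)$ is analytical, then $(R,x)$ is finitely axiomatizable.
\end{proposition}

\begin{proof}
Fix an arithmetization $\mathbf{A}$ of $(R,x)$ and a formula $\delta(k,j)$ defining $D(R,x)$ in $\SA$. Choose $i\ge1$ such that $x_i$ is not nilpotent, and fix a formula defining $j\mapsto x_i^j$. Let $\mathrm{PA}^-$ be the finitely axiomatized theory of non-negative parts of discretely ordered rings \cite{Ka}. Let $\psi(X)$ express the following conditions.
\begin{enumerate}
\item[\rm(a)] $\Mk(X)$ holds.
\item[\rm(b)] The formulas of $\mathbf{A}$ interpret a model $\mathscr{N}$ of $\mathrm{PA}^-$ and define a function $\mathrm{ev}$ from $\mathscr{N}$ to the ring.
\item[\rm(c)] The formula for $j\mapsto x_i^j$ defines a function $\pi$ on $\mathscr{N}$ with $\pi(0)=1$, $\pi(j+1)=X_i\pi(j)$ and $\pi(j)\ne0$ for all $j$.
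\item[\rm(d)] The function $\mathrm{ev}$ obeys the rules defining the list $(P_k)$, these rules being described by a fixed arithmetical formula.
\item[\rm(e)] For all $k,j\in\mathscr{N}$, the pair $(k,j)$ belongs to the diagram if and only if $\delta(k,j)$ holds. Both sides are expressed by the formulas of Proposition \ref{second}.
\end{enumerate}
Then $R\models\psi(x)$. Suppose that $S$ is profinite and $S\models\psi(s)$. By Lemma \ref{mark}, $(S,s)$ is a marked pro-$p$ ring.

We claim that $\mathscr{N}$ is standard. Let $j\in\mathscr{N}$ be nonstandard. For every $e\in\N$ we can write $j=j'+e$, so that $\pi(j)=s_i^e\pi(j')\in\fm_S^e$. Krull's intersection theorem gives $\pi(j)=0$, contrary to (c). This proves the claim.

Now (d) and induction give $\mathrm{ev}(k)=P_k(s)$. Thus $\mathbf{A}$ is an arithmetization of $(S,s)$. The ring $S$ is infinite, since the non-unit $s_i$ is not nilpotent by (c). By Proposition \ref{second}, the set quantifiers in (e) range over \emph{all} subsets of $\N$. Hence (e) says that $D(S,s)=D(R,x)$, and $(S,s)\simeq(R,x)$.
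\end{proof}

\subsection{The general case}
\begin{theorem}\label{criterion}
Let $R$ be a pro-$p$ ring.
\begin{enumerate}
\item If $R$ is finitely axiomatizable, then $\mathscr{F}(R)$ is analytical.
\item Assume $(\mathbf{ASS})$. If $\mathscr{F}(R)$ is analytical or $\dim R\le1$, then $R$ is finitely axiomatizable.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\sigma$ axiomatize $R$, and fix $n$ for which $R$ has a marking. A number belongs to $\mathscr{F}(R)$ if and only if it belongs to $\mathscr{F}(S)$ for the ring $S$ of some diagram $D$ satisfying $\sigma^*(D)$. By Lemma \ref{translate}, this is a definition in $\SA$ without parameters.

For (2), let $\fp_1,\ldots,\fp_l$ be the associated primes, and put $\fq_i=\fp_i^{(e)}$. For large $e$, each $\fq_i$ lies in the $\fp_i$-primary component of a fixed primary decomposition of zero. Fix such an $e$, so that $\bigcap_i\fq_i=0$. Each $R/\fq_i$ is primary, of the same dimension as $R/\fp_i$.

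If $\dim R\le1$, let $x$ be any marking. Otherwise use Lemma \ref{analytical} (1) to choose a marking with analytical diagram. By Lemma \ref{analytical} (2) and Proposition \ref{primaryFA}, the marked ring $(R/\fq_i,x)$ is finitely axiomatizable when $\dim R/\fp_i\ge2$. It is also finitely axiomatizable when $\dim R/\fp_i=0$, being finite.

Suppose $\dim R/\fp_i=1$. By $(\mathbf{ASS})$, the prime $\fp_i$ is minimal and $\fq_i=\fp_i$. Hence $\fc_i=\bigcap_{j\ne i}\fq_j$ is not contained in $\fp_i$. The image of $\fm^2\fc_i$ in the one-dimensional domain $R/\fp_i$ is a nonzero ideal, so it is open. By Lemma \ref{curve}, we can change the entries of $x$ by elements of $\fm^2\fc_i$ so that $(R/\fq_i,x)$ becomes finitely axiomatizable. The new tuple is still a marking, and its image in $R/\fq_j$ is unchanged for $j\ne i$.

After doing this for every such $i$, we conclude by Lemma \ref{glue}.
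\end{proof}

\section{Algebraizable rings and rings of dimension one}\label{dimone}

\subsection{Algebraizable rings}
For a pro-$p$ ring $R$ and $d\ge0$, put
$$
\lambda_d(R):=\sum_{\dim R/\fp=d}\ell_{R_\fp}\big(H^0_{\fp R_\fp}(R_\fp)\big),
$$
where $\ell$ denotes length. Only associated primes contribute to the sum.

\begin{lemma}\label{noquot}
There is a sentence which holds in $R$ and fails in $R/I$ for every ideal $I$ with $0\ne I\ne R$.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the module $I$. If $\dim R/\fp=d$, then $I_\fp$ has finite length, and we get an exact sequence
$$
0\to I_\fp\to H^0_{\fp R_\fp}(R_\fp)\to H^0_{\fp R_\fp}((R/I)_\fp)\to0.
$$
Some such $I_\fp$ is nonzero, so $\lambda_d(R/I)<\lambda_d(R)$. It is therefore enough to find, for each $d\le\dim R$, a sentence true in $R$ which implies $\lambda_d(S)\ge\lambda_d(R)$ for every pro-$p$ ring $S$.

Let $\ell_1,\ldots,\ell_r$ be the nonzero terms in $\lambda_d(R)$, and let $c,e$ be large. The sentence asserts that there are distinct primes $\fp_1,\ldots,\fp_r$ and, for each $i$, the following data, all ideals having $c$ generators:
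\begin{enumerate}
\item[\rm(i)] a chain of primes of length $d$ beginning at $\fp_i$;
\item[\rm(ii)] $d$ non-units which, together with $\fp_i$, generate an ideal containing every product of $e$ non-units;
\item[\rm(iii)] ideals $0=K_0\subseteq\cdots\subseteq K_{\ell_i}$ with $\fp_i^eK_{\ell_i}=0$ and $(K_{k-1}:K_k)\subseteq\fp_i$ for all $k\geq 1$.
\end{enumerate}
Conditions (i) and (ii) force $\dim S/\fp_i=d$. Condition (iii) forces the term of $\lambda_d(S)$ at $\fp_i$ to be at least $\ell_i$. In $R$, the ideals in (iii) are obtained by lifting a composition series of $(0:\fp_i^e)_{\fp_i}$.
\end{proof}

\begin{theorem}\label{alg}
Every algebraizable pro-$p$ ring is finitely axiomatizable.
\end{theorem}

\begin{proof}
Let $R$ be the completion of a finitely generated ring $A$ at $\fn$. Choose $x_0\in A$ generating $A/\fn$. After subtracting polynomials in $x_0$ from a set of ring generators of $A$ and adding generators of $\fn$, we have $A=\Z[x_0,\ldots,x_n]$ and $\fn=(x_1,\ldots,x_n)$.

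Take the conjunction of $\Mk(X)$, a finite set of defining relations of $A$, and the sentence of Lemma \ref{noquot}. If $(S,s)$ is a profinite model, then $x\mapsto s$ extends to a continuous surjection $R\to S$. Its kernel is zero by Lemma \ref{noquot}.
\end{proof}

\subsection{Finite flat algebras over $\Z_p$}
\begin{theorem}\label{flat}
Let $R$ be a pro-$p$ ring which is finite and flat over $\Z_p$. The following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] $R$ is finitely axiomatizable.
\item[\rm(b)] $R$ has a $\Z_p$-basis containing $1$ whose structure constants are algebraic over $\Q$.
\item[\rm(c)] $R$ is algebraizable.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Let $\sigma$ axiomatize $R$, and let $r$ be the rank of $R$. Consider the tuples of structure constants which make $\Z_p^r$ into a ring satisfying $\sigma$, with the first basis vector as identity. They form a non-empty set definable in $\Z_p$ without parameters. By the theorem of Ax and Kochen \cite{AK}, the ring of $p$-adic integers algebraic over $\Q$ is an elementary substructure of $\Z_p$. So this set has an algebraic point. The corresponding ring is profinite and satisfies $\sigma$, hence is isomorphic to $R$. This proves (b).

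Assume (b). The constants lie in $A_0=\mathcal{O}_F[1/f]$, where $F\subseteq\Q_p$ is a number field and $f\in\mathcal{O}_F$ is a unit in $\Z_p$. They define a finite free $A_0$-algebra $A$ with $R=A\otimes_{A_0}\Z_p$. The completion of $A_0$ at $A_0\cap p\Z_p$ is $\Z_p$. So $R$ is the product of the completions of $A$ at the maximal ideals above this prime. Since $R$ is local, there is only one factor, which proves (c).

Finally, (c) implies (a) by Theorem \ref{alg}.
\end{proof}

\begin{example}\label{cross}
We use the classical device of a transcendental cross-ratio. The number $a=\sum_{k\ge1}p^{k!}\in\Z_p$ is transcendental by Liouville's argument. Put
$$
R=\Z_p[x,y]\big/\big((xy(x-y)(x-ay))+(x,y)^5\big).
$$
This ring is local, finite and flat over $\Z_p$. The set $\mathscr{F}(R)$ is arithmetical, because the digits of $a$ are computable.

Let $\fn$ be the nilradical of $R[1/p]$. The kernel of $\operatorname{Sym}^4(\fn/\fn^2)\to\fn^4$ is spanned by the displayed quartic. If (b) held, this quartic would be defined over a number field in suitable coordinates, and the cross-ratio of its roots would be algebraic. Hence $R$ is not finitely axiomatizable. So Theorem \ref{criterion} (2) is false without $(\mathbf{ASS})$.
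\end{example}

\section{Applications}\label{applications}

\subsection{Ramified regular local rings}
Let $R_A$ be as in \eqref{RA}, and put $u_A=1+x^py^p+x^{p+1}b_A(y)$. The defining equation is not in $(p,x,y)^2$, so $R_A$ is regular with regular parameters $x,y$. We have
$$
R_A/(x)=\F_p[[y]],\qquad R_A/(p)=\F_p[[y]][x]/(x^{p^2}).
$$

\begin{lemma}\label{distinct}
If $R_A\simeq R_B$, then $A=B$.
\end{lemma}

\begin{proof}
Let $\theta:R_A\to R_B$ be an isomorphism. It is continuous. In both rings $(x)$ is the radical of $(p)$, so $\theta(x)=\varepsilon x$ with $\varepsilon$ a unit. Applying $\theta$ to $p=x^{p^2}u_A$ and cancelling $x^{p^2}$ gives
$$
\varepsilon^{p^2}\theta(u_A)=u_B.
$$
Modulo $x$, this says that $\varepsilon^{p^2}=1$ in $\F_p[[y]]$. Thus $\varepsilon\equiv1\bmod x$, and so $\varepsilon^{p^2}=1$ in $R_B/(p)$. In that ring we obtain
$$
(\varepsilon x\theta(y))^p+\varepsilon^{p+1}x^{p+1}b_A(\theta(y))=x^py^p+x^{p+1}b_B(y).
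$$
Let $\eta\in\F_p[[y]]$ be the reduction of $\theta(y)$ modulo $x$, and note that $p+1<p^2$. The coefficients of $x^p$ give $\eta^p=y^p$, so $\eta=y$. A $p$-th power has no term in $x^{p+1}$, so the coefficients of $x^{p+1}$ give $b_A(y)=b_B(y)$ in $\F_p[[y]]$. Hence $A=B$.
\end{proof}

\begin{theorem}\label{regular}
The ring $R_A$ is finitely axiomatizable if and only if $A$ is analytical. If $R_A$ is algebraizable, then $A$ is computable.
\end{theorem}

\begin{proof}
The ring $R_A/\fm^j$ depends only on $A\cap[0,j)$ and can be computed from it. Hence the diagram $D_A$ of the marking $(1,x,y)$ is computable from $A$, uniformly in $A$. If $A$ is analytical, then so is $\mathscr{F}(R_A)$, and Theorem \ref{criterion} applies.

Conversely, let $\sigma$ axiomatize $R_A$. By Lemma \ref{distinct}, $A$ is the only set $B$ satisfying $\sigma^*(D_B)$. So $A$ is analytical.

If $R_A$ is algebraizable, the rings $R_A/\fm^j$ can be computed from $j$ by means of a finite presentation. The initial segments $B\cap[0,j)$ with $R_B/\fm^j\simeq R_A/\fm^j$ then form a computable binary tree. An infinite path $B$ gives $R_B\simeq R_A$, as in the proof of Lemma \ref{analytical}. By Lemma \ref{distinct}, the only infinite path is $A$. The only infinite path of a computable binary tree is computable.
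\end{proof}

\begin{remark}
If $A$ is the halting set, then $R_A$ is finitely axiomatizable but not algebraizable. If $A$ is the set of G\"odel numbers of the true sentences of $\SA$, then $A$ is not analytical by Tarski's theorem, and $R_A$ is not finitely axiomatizable.
\end{remark}

\subsection{Deformation rings and Chevalley groups}
Let $F$ be a number field, let $\Sigma$ be a finite set of places, and let $G_{F,\Sigma}$ be the Galois group of the maximal extension of $F$ unramified outside $\Sigma$. Let $\overline{\rho}:G_{F,\Sigma}\to GL_r(\F)$ be continuous and absolutely irreducible, where $\F$ is a finite field of characteristic $p$. By Mazur \cite{Maz}, $\overline{\rho}$ has a universal deformation ring $R$. It is a pro-$p$ ring, topologically generated over $W(\F)$ by the traces of the universal deformation (see also \cite{Ca}).

\begin{proposition}\label{deformation}
The set $\mathscr{F}(R)$ is arithmetical. The rings $R_{\mathrm{red}}$ and $R/\fp$, for $\fp$ a minimal prime, are finitely axiomatizable. So is $R$ itself if it satisfies $(\mathbf{ASS})$.
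\end{proposition}

\begin{proof}
A finite local ring $B$ is a quotient of $R$ if and only if, for some identification of its residue field with $\F$, there is a continuous lift of $\overline{\rho}$ to $B$ whose traces generate $B$ over $W(\F)$. Such a lift is specified by finite data: a polynomial defining a Galois extension of $F$ unramified outside $\Sigma$, and a homomorphism from its Galois group to $GL_r(B)$. The existence of such data is an arithmetical condition on the tables of $B$. The remaining assertions follow from Lemma \ref{analytical} and Theorem \ref{criterion}.
\end{proof}

Let $G$ be a simple adjoint Chevalley--Demazure group scheme of rank at least two, and let $R$ now be a profinite integral domain with at least two units. Segal and Tent \cite{ST} prove that $G(R)$ is finitely axiomatizable among profinite groups whenever $R$ is finitely axiomatizable among profinite rings. Combining this with Theorem \ref{criterion}, we obtain the following.

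\begin{corollary}\label{groups}
Let $R$ be an infinite pro-$p$ domain such that $\mathscr{F}(R)$ is analytical. Then $G(R)$ is finitely axiomatizable among profinite groups.
\end{corollary}

Corollary \ref{introcor} follows from Proposition \ref{deformation}, Theorem \ref{criterion} (1) and Corollary \ref{groups}.

\end{document}
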